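\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\at}{\operatorname{at}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\cut}{\mathord{\upharpoonright}}
\newcommand{\M}{\mathcal{M}_s}

\title[A short equiconsistency proof]{A Short Equiconsistency Proof for an Intuitionistic Theory of Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kachapova's intuitionistic theory $SLP$ has lawless functionals of all finite types, the creating subject, choice axioms and bar induction. Her main theorem states that $SLP$ is equiconsistent with the classical typed set theory $TI$, that the same is true of their fragments with types $\leqslant s$, and that each fragment of $SLP$ proves the consistency of the preceding one.

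We give a short, self-contained proof. It replaces the Beth model by a model in which the lawless functionals are atoms and every functional mentions finitely many atoms. The model is built directly in the fragment of $TI$, and one locality lemma serves for all the intuitionistic principles, including bar induction with parameters of arbitrary types.
\end{abstract}

\maketitle

\section{Introduction}

One way to justify a classical theory intuitionistically is to interpret it in a theory of choice sequences. Myhill \cite{myhill} did this for analysis by means of Kripke's schema. Bernini \cite{bernini} attempted it for type theory with functionals of high types, but his system was found to be inconsistent (see the account in \cite{k14}). Kachapova \cite{k14}, continuing \cite{k89}, found a consistent system $SLP$ of this kind. Her main theorem compares it with a classical typed set theory $TI$: the two theories are equiconsistent, so are their fragments $SLP_s$ and $TI_s$, and $SLP_{s+1}$ proves the consistency of $SLP_s$. Her proof extends van Dalen's Beth model \cite{vandalen} to high types. The journal version \cite{k15} and the later paper \cite{k20} also use Beth models, and we know of no proof by another method. Our comparisons refer to the text of \cite{k14}.

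Here we prove the whole theorem (Theorem \ref{main}) with a different model. Three changes shorten the proof.
\begin{enumerate}
\item Lawless functionals are atoms, and the only symmetries are renamings of atoms. One of the two covering rules gives at once that a formula depends only on the atoms it can reach (Lemma \ref{local}). This replaces the permutations of values, lifted through the types, of \cite[\S7]{k14}.
\item Every table of values counts as a functional. A choice function is then just the table of the forcing relation. This replaces the case-by-case constructions of \cite[\S9]{k14}.
\item The model is built inside $TI_s$ from the start. The comparison of successive fragments then follows from equiconsistency and Tarski's truth definition, without the forcing predicate of \cite[\S14.2]{k14}.
\end{enumerate}
The change of model also closes a gap concerning bar induction, which we explain in Section \ref{discussion}.

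Much of the method is borrowed. Finite tuples of initial segments, covered by making one more choice or by starting fresh sequences, come from the sheaf models for lawless sequences of Fourman \cite{fourman} and van der Hoeven and Moerdijk \cite{hm}. So does the idea of proving bar induction by testing the bar on a generic sequence. Finite supports in a model of Kripke's schema go back to Krol' \cite{krol}. Reading the creating subject's time as the length of the available information follows \cite{vandalen,k14}. From \cite{k14} we also keep intensional equality and the rule that a functional of type $k$ sees only choices of types $\leqslant k$. The interpretation of $TI$ in $SLP$ is essentially that of \cite{k89,k14}, with extensionality treated in the manner of Gandy \cite{gandy}; we include its proof. Our contribution is the finite-support model at high types and its verification in $TI_s$.

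Section 2 states the theories. Sections 3 and 4 construct the model and prove the locality lemma. Sections 5--8 verify the axioms. Section 9 interprets $TI$ in $SLP$, and Section 10 deduces the theorem.

We end the Introduction with conventions. A \emph{parameter} is a free variable, and $\sort(\varphi)$ is the largest type of a parameter of $\varphi$, or 0 if there is none. A finite sequence $u$ has length $|u|$ and entries $u_0,u_1,\ldots$; concatenation is written $*$. We fix a primitive recursive bijection $w\mapsto(w',w'')$ from $\omega$ to $\omega^2$. Three textbook facts are used without proof \cite{kleene,tvd}. Intuitionistic predicate logic is sound for Heyting-valued structures. In this logic a function symbol can be replaced by a total, single-valued relation. The G\"odel--Gentzen negative translation carries classical derivations to intuitionistic ones.

\section{Axiomatic theories $SLP$ and $TI$}

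\subsection{Theory $SLP$}
The language $L$ has numerical variables $x,y,z,\ldots$ of type 0. For each $n\geqslant1$ it has variables $F^n,G^n,\ldots$ for functionals of type $n$, and variables for two subsorts: $A^n$ for lawlike and $\mathcal F^n,\mathcal G^n,\mathcal H^n$ for lawless functionals. It has the symbols of arithmetic, equality at each type, constants $K^n$, and operations $N^n$ from type $n$ to type $n$. If $Z$ has type $n+1$ and $t$ has type 0, the application $Z(t)$ has type $n$. We put $K^0=0$ and $N^0=S$, and write $Z(0)^l$ for $Z(0)\ldots(0)$ with $l$ applications.

The language of $SLP$ adds, for each formula $\varphi$ of $L$, a predicate $\vdash_z\varphi$ whose arguments are $z$ and the parameters of $\varphi$. The logic is intuitionistic, with equality. The axioms are as follows. Except in (CS1)--(CS3), $\varphi$ and $\psi$ may contain the new predicates.

\begin{itemize}
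\item[(A)] Heyting arithmetic, with induction for all formulas.
\item[(KN)] $K^{n+1}(x)=K^n$, \quad $N^{n+1}(F)(x)=N^n(F(x))$,\\
$N^n(F)\ne K^n$, \quad $N^n(F)=N^n(G)\supset F=G$.
\item[(PR)] $\exists A^1\forall x\,(A(x)=t)$, where each variable of the term $t$ is numerical or lawlike of type 1.
\item[(CS1)] $(\vdash_z\varphi)\vee\neg(\vdash_z\varphi)$.
\item[(CS2)] $(\vdash_z\varphi)\supset(\vdash_{z+y}\varphi)$.
\item[(CS3)] $\exists z(\vdash_z\varphi)\equiv\varphi$.
\item[(LL1)] $\exists\mathcal F^n(\forall y\leqslant x)\,\mathcal F(y)=F^n(y)$.
\item[(LL2)] $\mathcal F^n=\mathcal G^n\vee\mathcal F^n\ne\mathcal G^n$.
\item[(LL3)] $\varphi(\mathcal H^n)\supset\exists x\forall\mathcal G^n[(\forall y<x)(\mathcal G(y)=\mathcal H(y))\supset\varphi(\mathcal G)]$,\\
where $\sort(\varphi)\leqslant n$ and all parameters of type $n$ other than $\mathcal H$ are lawlike.
\item[(C1)] $\forall x\exists y\,\varphi(x,y)\supset\exists F^m\forall x\,\varphi(x,F(x)(0)^{m-1})$,\\
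where $m\geqslant\max(\sort(\varphi),1)$.
\item[(C2)] $\forall x\exists!G^n\varphi(x,G)\supset\exists F^m\forall x\,\varphi(x,F(x)(0)^{m-n-1})$,\\
where $m\geqslant\max(\sort(\varphi),n+1)$.
\item[(BI)] The conjunction of the following four premises implies $\psi(\langle\rangle)$:
\begin{align*}
&\forall F^1\exists x\,\varphi(\bar F(x)), &&\forall x\forall y\,[\varphi(y)\supset\varphi(y*\langle x\rangle)],\\
&\forall y\,[\forall x\,\psi(y*\langle x\rangle)\supset\psi(y)], &&\forall y\,[\varphi(y)\supset\psi(y)].
\end{align*}
\end{itemize}
In (BI), $\bar F(x)$ codes $\langle F(0),\ldots,F(x-1)\rangle$, and the parameters are unrestricted. (The third premise is misprinted in \cite{k14}, with $\psi(x)$ for $\psi(y)$.) There is no extensionality axiom for functionals.

\subsection{Theory $TI$}
This classical theory has numbers at type 0 and sets of objects of type $n$ at type $n+1$. Its axioms are Peano's axioms with induction for all formulas, extensionality, and comprehension:
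\[
\exists x^{n+1}\forall z^n(z\in x\equiv\varphi(z)),\quad\text{where $\sort(\varphi)\leqslant n+1$ and $x$ is not free in $\varphi$.}
\]
The bound variables of $\varphi$ may have any types.

The fragments $SLP_s$ and $TI_s$ use only types $\leqslant s$. In $TI_s$, comprehension for sets of type $s$ is therefore unrestricted. In particular $TI_1$ is second-order arithmetic.

\section{The model $\M$}

\subsection{Notations}
Fix $s\geqslant1$. Sections 3--8 take place inside $TI_s$. A statement about formulas is a schema, with a separate derivation for each formula.

An object is raised in type by taking singletons. Finite sequences of objects of type $k$ are coded by objects of type $k$. For $k=0$ this is done as usual, and a sequence $u$ of sets is coded by
\[
\{\langle0,|u|\rangle\}\cup\{\langle i+1,v\rangle\mid i<|u|,\ v\in u_i\}.
\]
Reading or appending an entry uses no parameters of type above $k$, so the comprehension of $TI$ suffices. By induction on $l$, any formula that specifies an object of type $k$ for each $i<l$ specifies such a sequence, whatever its parameters are. Apart from such finite objects and one set in Lemma \ref{table}, we shall need comprehension only at type $s$.

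\subsection{Names and conditions}
An \emph{atom of type} $k$, where $1\leqslant k\leqslant s$, is a pair $(k,i)$ with $i\in\omega$. A \emph{permutation} is a permutation of the atoms that preserves types and moves finitely many atoms. It is coded by a number. To \emph{fix} a set of atoms means to fix it pointwise.

\begin{definition}
The class $D_k$ of \emph{names of type} $k$ is defined for $k=0,\ldots,s$ in turn. Put $D_0=\omega$. For $k\geqslant1$, a name is a formal expression $t+j$, where $j\in\omega$ and $t$ is one of the following:
\begin{enumerate}[(i)]
\item an atom of type $k$;
\item a \emph{constant} $c(d)$, where $d\in D_{k-1}$;
\item a \emph{table} $(\vec a,e)$, where $\vec a$ is a finite list of atoms of types $\leqslant k$ and $e$ is any object of type $k$.
\end{enumerate}
We write $t$ for $t+0$ and put $(t+i)+j=t+(i+j)$.
\end{definition}

Names of type $k$ are coded by objects of type $k$. Let $\at(d)$ be the finite set of atoms displayed in the name $d$, and let $\pi d$ be the result of renaming them by the permutation $\pi$. In a table only $\vec a$ is displayed, so $\pi(\vec a,e)=(\pi\vec a,e)$. Numbers display no atoms.

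\begin{definition}
A \emph{condition} $p$ assigns to each atom $a$, say of type $k$, a finite sequence $p(a)$ of names of type $k-1$, and all but finitely many of these sequences are empty. We say that $q$ \emph{extends} $p$ if each $p(a)$ is an initial segment of $q(a)$.
\end{definition}

Let $P_k$ consist of the conditions that are empty at all atoms of types $>k$. Its members can be coded at type $k-1$. So the set $P=P_s$ of all conditions has type $s$, and all its definable subsets exist.

Let $\at(p)$ consist of the atoms $a$ with $p(a)$ nonempty and the atoms of all entries of $p$. Define $\pi p$ by $(\pi p)(\pi a)=\pi(p(a))$, entry by entry. For a set $I$ of atoms, $p|I$ agrees with $p$ on $I$ and is empty elsewhere. We call $I$ \emph{closed in} $p$ if $\at(p|I)\subseteq I$. Finally, $p\cut z$ keeps only the first $z$ entries of each $p(a)$.

We shall often use that the entries at an atom of type $k$ mention only atoms of types $<k$.

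\subsection{Truth values}

\begin{definition}
The \emph{covers} of a condition $p$ are the following sets.
\begin{enumerate}[(a)]
\item For an atom $a$, the set of all conditions obtained by appending one entry to $p(a)$. This is the \emph{cover at} $a$.
\item The set $\{\pi q\mid\pi\text{ fixes }I\}$, whenever $I$ is finite and closed in $q$, and $q|I=p$.
\end{enumerate}
\end{definition}

Rule (a) says that the next choice will be made. Rule (b) says that any finite pattern of choices will occur at some fresh atoms. Each cover of $p$ is a nonempty set of extensions of $p$.

\begin{lemma}\label{stable}
If $C$ covers $p$ and $r$ extends $p$, then $r$ has a cover each of whose members extends a member of $C$.
\end{lemma}

\begin{proof}
If $C$ is the cover at $a$, take the cover of $r$ at $a$. Let $C$ be given by $q$ and $I$ as in (b). Choose $\sigma$ that fixes $I$ and moves $\at(q)\setminus I$ off $\at(r)$. Put $I'=I\cup\at(r)$, and let $q'$ agree with $r$ on $I'$ and with $\sigma q$ elsewhere. Then $q'$ extends $\sigma q$, the set $I'$ is closed in $q'$, and $q'|I'=r$. So the conditions $\pi q'$, for $\pi$ fixing $I'$, cover $r$, and $\pi q'$ extends $\pi\sigma q\in C$.
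\end{proof}

A set of conditions is \emph{monotone} if it contains all extensions of its members. A \emph{truth value} is a monotone set that contains $p$ whenever it includes a cover of $p$. The sets $\varnothing$ and $P$ are truth values, and so is the intersection of any definable family of truth values. Hence each set $S$ of conditions lies in a least truth value $\cl(S)$. The \emph{join} of a family is $\cl$ of its union. For truth values $U$ and $V$, put
\[
(U\Rightarrow V)=\{p\mid\text{every extension of $p$ that lies in $U$ lies in $V$}\}.
\]
This is a truth value. Indeed, if it includes a cover of $p$ and $r\in U$ extends $p$, then the cover of $r$ given by Lemma \ref{stable} lies in $V$, so $r\in V$. Thus the truth values form a Heyting algebra with all definable meets and joins, as in \cite[II.2.11]{johnstone}. A \emph{partition} is a family of pairwise disjoint truth values, possibly empty ones, with join $P$.

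\begin{lemma}\label{meet}
Let $S$ be a monotone set and $V$ a truth value.
\begin{enumerate}
\item Let $B$ be a set of conditions such that every cover of a member of $B$ meets $B$. If $B$ meets $\cl(S)$, then $B$ meets $S$.
\item Every $p\in\cl(S)$ has an extension in $S$.
\item If $V$ contains all extensions $q$ of $p$ with $|q(a)|\geqslant x$, then $p\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma \ref{stable}, the conditions with no extension in $B$ form a truth value. If $B$ misses $S$, this truth value includes $S$ and hence $\cl(S)$.

2. Apply part 1 to the set of all extensions of $p$.

3. Use induction on $x$ and the covers at $a$.
\end{proof}

\subsection{Definition of the model}
It is convenient to allow $\vdash_z$ in front of every formula, including formulas that already contain this symbol. Until the end of Section 8 we use this larger language. An \emph{evaluated formula} has names in place of its parameters. For such a formula $\varphi$, the notations $\at(\varphi)$ and $\pi\varphi$ refer to these names.

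\begin{definition}\label{model}
The model $\M$ assigns a truth value $\val\varphi$ to each evaluated formula. We write $p\Vdash\varphi$ for $p\in\val\varphi$.

1) Variables of type $k$ range over $D_k$. Lawless variables range over the atoms of type $k$, and lawlike variables over the names with no atoms. Arithmetic has its usual meaning, $K^{k+1}$ is $c(K^k)$, and $N^k(d)$ is $d+1$. The value $\val{d=d'}$ is $P$ if $d$ and $d'$ are the same name, and $\varnothing$ otherwise.

2) Application at type $k$ is treated as a ternary relation. For atoms and constants put
\[
\val{a(x)=d}=\cl\{p\mid x<|p(a)|,\ p(a)_x=d\},\qquad \val{c(d')(x)=d}=\val{d'=d}.
\]
For a table $t=(\vec a,e)$ and $d\in D_{k-1}$ put
\[
U_{x,d}=\cl\{p\in P_k\mid\langle\pi\vec a,\pi p,x,\pi d\rangle\in e\text{ for some permutation }\pi\},
\]
where the quadruples are coded at type $k-1$. Call $t$ \emph{proper} if $(U_{x,d})_d$ is a partition for every $x$. Put $\val{t(x)=d}=U_{x,d}$ if $t$ is proper, and $\val{t(x)=d}=\val{K^{k-1}=d}$ otherwise.

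In all three cases put $\val{(t+j)(x)=d+j}=\val{t(x)=d}$. If $d'$ is not of the form $d+j$, put $\val{(t+j)(x)=d'}=\varnothing$. Other occurrences of application in an atomic formula are removed as usual: $\theta(Z(u))$ means $\exists V(Z(u)=V\wedge\theta(V))$.

3) The value of $\bot$ is $\varnothing$. The symbols $\wedge,\forall$ are read as intersections, $\vee,\exists$ as joins, and $\supset$ as $\Rightarrow$.

4) $\val{\vdash_z\varphi}=\cl\{p\mid p\cut z\Vdash\varphi\}$.

A formula \emph{holds} in $\M$ if all its evaluations have value $P$.
\end{definition}

For each formula $\varphi$, the relation $p\Vdash\varphi$ is expressed by a formula of $TI_s$ whose only parameters are $p$ and the names in $\varphi$.

\begin{lemma}\label{logic}
Intuitionistic logic with equality is sound for $\M$, and \textup{(A)} and \textup{(KN)} hold in $\M$.
\end{lemma}

\begin{proof}
For each name $f$ of positive type and each $x$, the values $\val{f(x)=d}$ form a partition. For constants and tables this is immediate. For an atom, Lemma \ref{meet}.3 shows that the join is $P$. A condition in two of the values would, by two uses of Lemma \ref{meet}.2, have an extension with two different entries in the same place. Passing from $t$ to $t+j$ only reindexes the partition. So application is total and single-valued. As equality is identity, soundness follows.

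The axioms (KN) are built into clauses 1 and 2. If $p$ forces the premise of an induction axiom for $\varphi$, then induction in $TI_s$ gives $p\Vdash\varphi(x)$ for all $x$. The other axioms of arithmetic are clear.
\end{proof}

\section{Permutations in the model $\M$}

\begin{lemma}[Symmetry]\label{sym}
$p\Vdash\varphi$ if and only if $\pi p\Vdash\pi\varphi$.
\end{lemma}

\begin{proof}
A permutation preserves extension and covers, so it commutes with $\cl$ and with the operations on truth values. It maps the domain of each sort onto itself and commutes with $d\mapsto d+j$ and $p\mapsto p\cut z$. By definition it carries the set $U_{x,d}$ of the table $(\vec a,e)$ to the set $U_{x,\pi d}$ of $(\pi\vec a,e)$, so it preserves properness. Hence $\pi\val{f(x)=d}=\val{(\pi f)(x)=\pi d}$ for every name $f$. Now use induction on $\varphi$.
\end{proof}

\begin{lemma}[Locality]\label{local}
If $I$ includes $\at(\varphi)$ and is closed in $p$, then $p\Vdash\varphi$ if and only if $p|I\Vdash\varphi$.
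\end{lemma}

\begin{proof}
Intersecting $I$ with $\at(p)\cup\at(\varphi)$, we may assume that it is finite. If $p\Vdash\varphi$, then $\pi p\Vdash\varphi$ for all $\pi$ fixing $I$, by Symmetry. These conditions cover $p|I$. The converse is monotonicity.
\end{proof}

\section{Axioms for the creating subject}

\begin{theorem}\label{cs}
\textup{(CS1)--(CS3)} hold in $\M$ for all formulas $\varphi$.
\end{theorem}

\begin{proof}
The sets $S_z=\{p\mid p\cut z\Vdash\varphi\}$ are monotone, increase with $z$, and have union $\val\varphi$. This gives (CS2) and (CS3).

For (CS1), fix $z$ and let $V$ be the value of $(\vdash_z\varphi)\vee\neg(\vdash_z\varphi)$. Put $I_q=\at(\varphi)\cup\at(q)$. Call $q$ \emph{$k$-full} if $|q(a)|\geqslant z$ for all $a\in I_q$ of types $>k$. Every condition is $s$-full, so it suffices to show by induction on $k$ that all $k$-full conditions lie in $V$.

Let $q$ be $0$-full. If $r$ extends $q$, then $(r\cut z)|I_q=q\cut z$ and $I_q$ is closed in $r\cut z$. By Locality, $r\in S_z$ implies $q\in S_z$. So either $q\in S_z$, or no extension of $q$ lies in $S_z$. In the second case $q\Vdash\neg(\vdash_z\varphi)$ by Lemma \ref{meet}.2. In both cases $q\in V$.

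Let $q$ be $k$-full, where $k\geqslant1$. We use a second induction, on the total number of entries needed to bring all atoms of type $k$ in $I_q$ to length at least $z$. If none is needed, $q$ is $(k-1)$-full. Otherwise take the cover at one of these atoms whose sequence is too short. The new entry mentions only atoms of types $<k$. So each member of the cover is $k$-full and needs one entry fewer. The cover therefore lies in $V$, and $q\in V$.
\end{proof}

\section{Axioms for lawless functionals}

\begin{theorem}\label{ll}
\textup{(LL1)--(LL3)} hold in $\M$.
\end{theorem}

\begin{proof}
(LL1). Fix $f\in D_n$ and $x$. By induction on $x$, the values $\bigcap_{y\leqslant x}\val{f(y)=u_y}$ have join $P$, where $u$ ranges over the sequences of $x+1$ names of type $n-1$. So it suffices to consider a condition $p$ in one of these values. Let $I$ consist of the atoms of $p$ and $u$. Choose $a\notin I$ of type $n$, and let $q$ agree with $p$ except that $q(a)=u$. The conditions $\pi q$, for $\pi$ fixing $I$, cover $p$. Each of them forces (LL1), with witness $\pi a$.

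(LL2) holds because equality of names has value $P$ or $\varnothing$.

(LL3). Let $p\Vdash\varphi(a)$, where $a$ is an atom of type $n$. The other names in $\varphi$ mention only atoms of types $<n$. The set $I$ consisting of $a$ and all atoms of types $<n$ is closed in $p$, so $p|I\Vdash\varphi(a)$ by Locality. We show that $x=|p(a)|$ is a witness at $p$.

Let $b$ be an atom of type $n$, and let $q$ extend $p$ and force $(\forall y<x)\,b(y)=a(y)$. We must show that $q\Vdash\varphi(b)$. By Lemma \ref{meet}.3 we may assume $|q(b)|\geqslant x$. Then $q(b)$ begins with $p(a)$. The permutation $\pi$ exchanging $a$ and $b$ fixes all entries of $p|I$, so $q$ extends $\pi(p|I)$. The latter forces $\varphi(b)$ by Symmetry.
\end{proof}

\section{Choice axioms in the model $\M$}

In this section $G^0$ is a numerical variable.

\begin{lemma}\label{table}
Let $0\leqslant n<m\leqslant s$. Suppose that the other parameters of $\varphi(x,G^n)$ are evaluated by names of types $\leqslant m$, and that $\forall x\exists!G\,\varphi(x,G)$ holds. Then there is $f\in D_m$ with $\at(f)=\at(\varphi)$ such that $\forall x\,\varphi(x,f(x)(0)^{m-n-1})$ holds.
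\end{lemma}

\begin{proof}
Since equality is identity, the values $\val{\varphi(x,d)}$, $d\in D_n$, form a partition for each $x$. Let $\vec a$ list $\at(\varphi)$, put $l=m-n-1$, and write $c^l$ for the $l$-th iterate of $c$. Put
\[
e=\{\langle\vec a,p,x,c^l(d)\rangle\mid p\in P_m,\ x\in\omega,\ d\in D_n,\ p\Vdash\varphi(x,d)\}.
\]
The quadruples have type $m-1$, and the parameters of this definition have types $\leqslant m$. So $e$ exists by the comprehension axiom of $TI$. Let $f$ be the table $(\vec a,e)$.

If $\langle\pi\vec a,\pi p,x,\pi d'\rangle\in e$, then $\pi$ fixes $\at(\varphi)$, so $\langle\vec a,p,x,d'\rangle\in e$ by Symmetry. Hence $U_{x,d'}$ is empty unless $d'$ has the form $c^l(d)$, and
\[
U_{x,c^l(d)}=\cl\{p\in P_m\mid p\Vdash\varphi(x,d)\}=\val{\varphi(x,d)}.
\]
The last equality is Locality for the set of all atoms of types $\leqslant m$. Thus $f$ is proper, and every condition forcing $\varphi(x,d)$ forces $f(x)(0)^l=d$. Taking the join over $d$ finishes the proof.
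\end{proof}

\begin{theorem}\label{choice}
\textup{(PR)}, \textup{(C1)} and \textup{(C2)} hold in $\M$.
\end{theorem}

\begin{proof}
(PR). Apply Lemma \ref{table} to the formula $G^0=t$, with $m=1$. The resulting name has no atoms, so it is lawlike.

(C2). We include the case $n=0$. Let $\theta$ be the evaluated premise. For each $z$, the formula
\[
[(\vdash_z\theta)\wedge\varphi(x,G)]\vee[\neg(\vdash_z\theta)\wedge G=K^n]
\]
satisfies the hypothesis of Lemma \ref{table}, by (CS1) and (CS3). So $\vdash_z\theta$ implies the conclusion of (C2) in $\M$. By (CS3), so does $\theta$.

(C1). Let $\chi(x,y)$ say that $y=w''$ for the least $w$ such that $\vdash_{w'}\varphi(x,w'')$. By (CS1), (CS3) and induction, $\forall x\exists y\,\varphi$ implies $\forall x\exists!y\,\chi$, and $\chi$ implies $\varphi$. Apply (C2) with $n=0$ to $\chi$.
\end{proof}

\section{Bar induction in the model $\M$}

We test the bar on a fresh atom and keep that atom out of reach of the parameters.

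\begin{theorem}\label{bi}
\textup{(BI)} holds in $\M$, with parameters of all types $\leqslant s$.
\end{theorem}

\begin{proof}
Suppose that $p$ forces the four premises but not $\psi(\langle\rangle)$. Put $J=\at(p)\cup\at(\varphi)\cup\at(\psi)$ and choose an atom $a\notin J$ of type 1. Call an extension $q$ of $p$ \emph{bad} if $q\nVdash\psi(q(a))$ and some finite set $I\supseteq J$ with $a\notin I$ is closed in $q$. Then $p$ is bad. By Locality, for such an $I$ and any $y$, whether $q$ forces $\psi(y)$ depends only on $q|I$.

We claim that every cover $C$ of a bad condition $q$ has a bad member. Fix $I$ as above and put $y=q(a)$.

\emph{Case 1: $C$ is the cover at $a$.} By the third premise, $q\nVdash\psi(y*\langle x\rangle)$ for some $x$. Appending this $x$ at $a$ leaves $q|I$ unchanged, so the result is bad.

\emph{Case 2: $C$ is the cover at some $b\in I$.} Since $q|I\nVdash\psi(y)$, we can append some name $d$ to $q|I$ at $b$ and obtain a condition $r\nVdash\psi(y)$. Applying a permutation that fixes $I$, we may assume by Symmetry that $\at(d)\setminus I$ is disjoint from $\at(q)\cup\{a\}$. Let $q'\in C$ be the result of appending $d$ to $q$ at $b$. The set $I'=I\cup\at(d)$ omits $a$ and is closed in $q'$, and $q'|I'=r$. So $q'$ is bad.

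\emph{Case 3: $C$ is any other cover.} It suffices to find a member that agrees with $q$ on $I\cup\{a\}$. If $C$ is the cover at an atom outside this set, every member does. Otherwise $C=\{\pi r\mid\pi\text{ fixes }I_0\}$ with $r|I_0=q$, and we choose $\pi$ that moves $\at(r)\setminus I_0$ off $I\cup\{a\}$. The claim is proved.

By the first premise, $p\in\cl\bigl(\bigcup_x\val{\varphi(\bar a(x))}\bigr)$. By the claim and Lemma \ref{meet}.1, some bad $q$ forces $\varphi(\bar a(x))$ for some $x$. Repeating Case 1, we may assume $|q(a)|\geqslant x$. Then $q$ forces $\varphi(y)$ for an initial segment $y$ of $q(a)$. The second and fourth premises give $q\Vdash\psi(q(a))$, a contradiction.
\end{proof}

\section{Interpretation of $TI$ in $SLP$}

We now reason in $SLP_s$. Let $0\leqslant n<s$, and let $V,W$ be variables of type $n$. A functional of type $n+1$ may be defined by cases on a decidable formula, provided that all parameters have types $\leqslant n+1$. This follows from (C2), or from (C1) if $n=0$. Write $V\mathrel\varepsilon F$ for $\neg\neg\exists w\,(F(w)=N^n(V))$.

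\begin{lemma}\label{range}
If $\theta(V)$ is a formula of $L$ with types $\leqslant s$ and $\sort(\theta)\leqslant n+1$, then
\[
SLP_s\vdash\exists F^{n+1}\forall V\,(V\mathrel\varepsilon F\equiv\neg\neg\theta(V)).
\]
\end{lemma}

\begin{proof}
Take any lawless $\mathcal H^{n+1}$. We first show that $\neg\neg\exists y\,(\mathcal H(y)=V)$ for each $V$. Suppose that $\forall y\,(\mathcal H(y)\ne V)$. By (LL3) there is $x$ such that every lawless functional agreeing with $\mathcal H$ below $x$ omits the value $V$. Define $G(y)=\mathcal H(y)$ for $y<x$ and $G(y)=V$ otherwise. By (LL1), some lawless functional agrees with $G$ at all $y\leqslant x$. This is a contradiction.

Now use (CS1) to define
\[
F(w)=\begin{cases}N^n(\mathcal H(w''))&\text{if }\vdash_{w'}\theta(\mathcal H(w'')),\\ K^n&\text{otherwise.}\end{cases}
\]
By (KN) and (CS3), $\exists w\,(F(w)=N^n(V))$ is equivalent to $\theta(V)\wedge\exists y\,(\mathcal H(y)=V)$. Apply $\neg\neg$ to both sides.
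\end{proof}

Let $\approx_0$ be equality of numbers, and define in turn
\begin{align*}
V\in^*F&\quad\text{as}\quad\neg\neg\exists W(W\approx_nV\wedge W\mathrel\varepsilon F),\\
F\approx_{n+1}G&\quad\text{as}\quad\forall V(V\in^*F\equiv V\in^*G).
\end{align*}
For a formula $\varphi$ of $TI$, form $\varphi^*$ as follows. Replace set variables by variables for arbitrary functionals of the same types. Replace $=$ and $\in$ by $\approx$ and $\in^*$. Replace $\psi\vee\chi$ by $\neg(\neg\psi\wedge\neg\chi)$, and $\exists$ by $\neg\forall\neg$. Then $\varphi^*$ is a formula of $L$ of the same sort, and it is equivalent to $\neg\neg\varphi^*$.

\begin{theorem}\label{lower}
For $s\geqslant0$, if $TI_s\vdash\varphi$, then $SLP_s\vdash\varphi^*$. In particular, $SLP_s$ proves every $\Pi^0_1$ sentence provable in $TI_s$.
\end{theorem}

\begin{proof}
The negative translation takes care of classical logic. The axioms of arithmetic, including induction, translate to consequences of (A). Each $\approx_n$ is an equivalence relation, and $\in^*$ respects these relations in both arguments. This gives the equality axioms, and hence $W\approx_nV\wedge\varphi^*(W)\supset\varphi^*(V)$. Extensionality is the definition of $\approx_{n+1}$.

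For comprehension, apply Lemma \ref{range} to $\varphi^*$. For the resulting $F$, the formula $V\in^*F$ is equivalent to $\neg\neg\exists W(W\approx_nV\wedge\varphi^*(W))$, and so to $\varphi^*(V)$.

Finally, a $\Pi^0_1$ sentence is equivalent to its translation in Heyting arithmetic.
\end{proof}

\section{Comparison of theories $SLP$ and $TI$}

The last ingredient is Tarski's consistency argument. We need only check that it respects the restriction on parameters.

\begin{lemma}\label{tarski}
$TI_{s+1}\vdash\Con(TI_s)$ for each $s\geqslant0$.
\end{lemma}

\begin{proof}
Work in $TI_{s+1}$. An assignment is a tuple $g=(g_0,\ldots,g_s)$, where $g_k$ is a finite sequence of objects of type $k$. It gives the $i$-th variable of type $k$ the $i$-th entry of $g_k$, or the value 0 or $\varnothing$ if there is no such entry. A pair of a formula of $TI_s$ and an assignment is coded at type $s$.

Comprehension at type $s+1$ is unrestricted. So, by induction on $l$, there is a unique satisfaction relation obeying Tarski's clauses for the formulas with at most $l$ logical symbols. These relations agree with one another. Quantifying over them gives a formula $\Sat(\varphi,g)$, with no further parameters, that obeys Tarski's clauses for all formulas of $TI_s$.

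By induction on $\varphi$, satisfaction respects substitution and depends only on the values of the parameters of $\varphi$. Hence the logical axioms are true under all assignments, and the rules preserve this property. The axioms of arithmetic and extensionality are true by the corresponding axioms of $TI_{s+1}$, with induction applied to formulas containing $\Sat$.

Consider, for each $n<s$, a comprehension axiom for $\varphi(z^n)$ with $\sort(\varphi)\leqslant n+1$. We may assume that $g_k$ is empty for $k>n+1$. The required set
\[
\{u^n\mid\Sat(\varphi,g[z:=u])\}
\]
is then defined from numbers and $g_0,\ldots,g_{n+1}$ alone, so it exists. By induction on derivations, all theorems of $TI_s$ are true. Since $\bot$ is not true, $TI_s$ is consistent.
\end{proof}

\begin{theorem}\label{main}
Let $s\geqslant0$.
\begin{enumerate}
\item $SLP_s$ and $TI_s$ are equiconsistent.
\item $SLP$ and $TI$ are equiconsistent.
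\item Each of $SLP_{s+1}$ and $TI_{s+1}$ proves both $\Con(SLP_s)$ and $\Con(TI_s)$.
\end{enumerate}
Parts 1 and 2 are provable in primitive recursive arithmetic.
\end{theorem}

\begin{proof}
1. By Theorem \ref{lower}, a contradiction in $TI_s$ yields one in $SLP_s$. For the converse, first let $s\geqslant1$. Lemma \ref{logic} and Theorems \ref{cs}, \ref{ll}, \ref{choice} and \ref{bi} turn a derivation of $\varphi$ in $SLP_s$ into a derivation in $TI_s$ of ``$\varphi$ holds in $\M$''. But $TI_s$ proves that $\val\bot=\varnothing\ne P$. For $s=0$, reading $\vdash_z\varphi$ as $\varphi$ interprets $SLP_0$ in Peano arithmetic, which is $TI_0$.

These transformations of derivations are given by explicit recursions on formulas and derivations, uniformly in $s$. So they can be carried out and verified in primitive recursive arithmetic.

2. This follows from part 1, since a derivation mentions finitely many types.

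3. By Lemma \ref{tarski} and the provability of part 1, $TI_{s+1}$ proves both statements. They are $\Pi^0_1$, so $SLP_{s+1}$ proves them by Theorem \ref{lower}.
\end{proof}

In particular, $SLP_2$ proves the consistency of second-order arithmetic.

\section{Discussion}\label{discussion}

The proof shows why the two theories match. The bound on parameters in the choice axioms is exactly what $TI$ needs to form the table in Lemma \ref{table}. The bound on parameters in comprehension is exactly what $SLP$ needs to define the functional in Lemma \ref{range}.

Bar induction has no such bound, and here the choice of model matters. The soundness of the Beth model $\mathcal B_s$ within $TI_s$ is stated in \cite[Theorem 14.1]{k14}. Its proof refers to Sections 4--9 of that paper, whereas (BI) is treated in Section 11. For (BI) with unrestricted parameters the missing step cannot be supplied, as the following example shows. The example is not used above.

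Start with a countable transitive model of ZFC, and collapse its continuum to $\omega$ by finite conditions. Let type 1 consist of the old subsets of $\omega$, and let type 2 consist of all sets of these in the extension. By homogeneity of the collapse, this is a model of $TI_2$. In it, an object of type 2 enumerates all objects of type 1. So $\mathcal B_2$, as constructed there, contains a lawlike functional $A^2$ for which $\forall F^1\exists i\,(A(i)=F)$ is forced. But $SLP_2$ refutes this formula: apply (BI) with both $\varphi(y)$ and $\psi(y)$ equal to $(\exists i<|y|)\,(y_i=A(i)(i))$.

In $\M$ this difficulty does not arise, since the parameters mention only finitely many atoms and a fresh one is always available. Thus Kachapova's equiconsistency theorem holds as she stated it, with no restriction on bar induction.

\end{document}
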